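\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Sys{\mathcal S}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Automata, spectra and Pisot numbers\\ in arbitrary positional numeration systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A positional numeration system is given by a summable sequence of non-zero real weights of non-increasing modulus, and by a bound on the digit at each position. It is \emph{complete} if the numbers it represents form an interval. We assume no periodicity and no algebraicity. We show that the representations of $0$ in a complete system determine its weights up to a common factor.

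The first application classifies the complete systems in which equality of values, normalization or addition is recognizable by a finite B\"uchi automaton. Each of these properties holds if and only if the system is ultimately periodic, its ratio $\delta$ is a Pisot number, and all quotients of weights lie in $\Q(\delta)$. This covers all Cantor real bases with summable weights and bounded canonical digits, and gives the converse of the normalization theorem for alternate bases.

The second application extends the theorem of Akiyama--Komornik and Feng from consecutive integer digits to any complete alphabet of subset sums of real numbers. The spectrum of differences is dense, except in the Pisot case, where it is discrete. An example shows that this fails for general complete alphabets.
\end{abstract}

\section{Introduction}

For a real number $\beta>1$ and a finite set $A\subset\R$, the \emph{$A$-spectrum} of $\beta$ is
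$$S_A(\beta)=\Bigl\{\sum_{k=0}^n a_k\beta^k \mid n\in\N,\ a_k\in A\Bigr\}.$$
Its study goes back to Erd\H os, Jo\'o and Komornik~\cite{EJK}. For symmetric sets of consecutive integers, its topology is known.

\begin{theorem}[\cite{AK,Feng}]\label{AKF}
Let $A=\{-M,\ldots,M\}$ with $M\ge\beta-1$. If $\beta$ is a Pisot number, then $S_A(\beta)$ has no accumulation point. Otherwise it is dense in $\R$.
\end{theorem}

Frougny and Pelantov\'a turned this into a statement about automata. It improves the results of~\cite{Fr,BF} to the smallest possible alphabet.

\begin{theorem}[\cite{FP}]\label{FP}
Let $M\ge\beta-1$. The representations of $0$ in base $\beta$ on $\{-M,\ldots,M\}$ form a set recognizable by a finite B\"uchi automaton if and only if $\beta$ is a Pisot number.
\end{theorem}

In both theorems the weights form a geometric progression. Many other systems are in use, notably the Cantor real bases of~\cite{CC}, with weights $(\beta_1\cdots\beta_n)^{-1}$. They are called \emph{alternate bases} when $(\beta_n)$ is periodic. Charlier, Cisternino, Mas\'akov\'a and Pelantov\'a~\cite{CCMP} proved that normalization in an alternate base is computable by a finite B\"uchi automaton when the product $\delta$ over a period is a Pisot number and every $\beta_n$ lies in $\Q(\delta)$. Theorem~\ref{AKF} does not give a converse on the canonical digits: when $\delta>2$ and all $\beta_n<2$, for example, no single position has enough digits for it to apply in base $\delta$.

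This paper asks which positional systems, among all those that represent a whole interval, can be handled by finite automata.

We first prove that the representations of $0$ in such a system determine the weights up to a factor, Theorem~\ref{rigidity}. We apply this to other sequences of weights: shifts, linear projections and Galois conjugates. For periodic systems we find that the representations of $0$ have finitely many tails only in the Pisot case, Theorem~\ref{periodic}.

The construction behind these results, Lemma~\ref{signs}, is adapted from Akiyama and Komornik~\cite[Section 3]{AK}, who built on Erd\H os and Komornik~\cite{EK}. They used it to compare $\beta^{-n}$ with the powers of one conjugate of $\beta$. The new points are that it works for two arbitrary sequences, and a short argument for conjugates of modulus one.

\bigskip

The first application answers the question above, Theorem~\ref{main}. Equality, normalization and addition are recognizable in exactly the same complete systems. These are the ultimately periodic ones whose ratio $\delta$ is a Pisot number and whose weights are proportional to elements of $\Q(\delta)$. In particular, recognizability of equality on the given digits already forces that of addition. The converse of the theorem of~\cite{CCMP} follows, Corollary~\ref{cantor}. In the periodic case, pushdown automata do no better than finite ones, Proposition~\ref{pushdown}.

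\bigskip

The second application extends Theorem~\ref{AKF} to alphabets of the form $\{\sum_j\varepsilon_jd_j\mid\varepsilon_j\in\{-1,0,1\}\}$ with arbitrary real $d_j$, Theorem~\ref{dense}. Here we also use Feng's theorem on weak separation. We obtain a new range in which the gaps of $S_{\{0,\ldots,m\}}(q)$ tend to $0$ for odd $m\ge3$, Corollary~\ref{gaps}.

We do not settle the case $m=1$ of that problem, which is Komornik's conjecture, and we do not treat non-real bases. See Section~\ref{comments}.

\section{Preliminaries}

\subsection{Words and automata}

A set of infinite words on a finite alphabet is \emph{recognizable} if a finite B\"uchi automaton recognizes it. A relation is viewed as a set of words on a product alphabet, and a function as its graph. We use the following standard facts, see~\cite{PP}.
\begin{itemize}
\item Recognizable sets are closed under Boolean operations, and under images and inverse images by letter-to-letter maps.
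\item A recognizable set $L$ has finitely many \emph{residuals} $u^{-1}L=\{w\mid uw\in L\}$, and they are recognizable.
\item A non-empty recognizable set contains an ultimately periodic word.
\end{itemize}

\subsection{Numeration}

\begin{definition}
A \emph{positional system} is a sequence $\Sys=(b_n,m_n)_{n\ge1}$ in which the \emph{weights} $b_n$ are non-zero real numbers with $|b_1|\ge|b_2|\ge\cdots$ and $\sum|b_n|<\infty$, and $(m_n)$ is a bounded sequence of positive integers. A word $a=a_1a_2\cdots$ of integers is \emph{admissible} if $0\le a_n\le m_n$ for all $n$. Its \emph{value} is $\pi(a)=\sum a_nb_n$. The system is \emph{complete} if the values of the admissible words form an interval.
\end{definition}

For $n\ge0$ we put $R_n=\sum_{i>n}m_i|b_i|$, and we denote by $\Sys_n$ the shifted system $(b_{n+i},m_{n+i})_{i\ge1}$. The set of \emph{representations of $0$} is
$$Z(\Sys)=\Bigl\{z_1z_2\cdots \mid z_n\in\{-m_n,\ldots,m_n\},\ \sum_{n\ge1}z_nb_n=0\Bigr\}.$$

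A system is \emph{unfolded} if $b_n>0$ and $m_n=1$ for all $n$. To \emph{unfold} $\Sys$ is to replace each $b_n$ by $m_n$ copies of $|b_n|$. This translates the set of values. Given a representation of $0$ in the unfolded system, add up the digits of the copies of $|b_n|$ and multiply by the sign of $b_n$. The result is an element of $Z(\Sys)$.

\begin{lemma}[Kakeya~\cite{Kakeya}]\label{kakeya}
$\Sys$ is complete if and only if $|b_n|\le R_n$ for all $n\ge1$. In that case every $\Sys_n$ is complete.
\end{lemma}

\begin{proof}
Both conditions are invariant under unfolding, so let $\Sys$ be unfolded. If $b_n>R_n$, then $0$ and $b_n$ are values and no value lies in $(R_n,b_n)$. Conversely, suppose $b_n\le R_n$ for all $n$ and let $x\in[0,R_0]$. Subtract $b_1,b_2,\ldots$ in turn, each time that the result is non-negative. After step $n$ the remainder lies in $[0,R_n]$, so it tends to $0$.
\end{proof}

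The system is \emph{periodic}, with \emph{period} $r$ and \emph{ratio} $\delta>1$, if $m_{n+r}=m_n$ and $b_{n+r}=b_n/\delta$ for all $n\ge1$.

\subsection{Numbers}

A \emph{Pisot number} is an algebraic integer $\delta>1$ whose other conjugates lie in the open unit disc. The integers $\delta\ge2$ are included.

\begin{definition}
$\Sys$ is a \emph{Pisot system} if some $\Sys_n$ is periodic with a ratio $\delta$ that is a Pisot number, and $b_i/b_1\in\Q(\delta)$ for all $i$.
\end{definition}

We quote two results. The first goes back to Garsia~\cite{Garsia}, see~\cite[Section 3]{FP}.

\begin{proposition}\label{garsia}
If $\delta$ is a Pisot number and $A\subset\Q(\delta)$ is a finite set containing $0$, then $S_A(\delta)$ has no accumulation point.
\end{proposition}

The second is Feng's theorem that weak separation implies finite type, in the form given by~\cite[Lemma 2.1]{Feng}. It is needed only in Section~\ref{spectrum}.

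\begin{theorem}[\cite{Feng}]\label{feng}
Let $\delta>1$, and let $D\subset\R$ be a finite set such that $\{\sum_{k\ge1}e_k\delta^{-k}\mid e_k\in D\}$ is a non-degenerate interval. If $S_{D-D}(\delta)$ has an accumulation point, then $0$ is one.
\end{theorem}

\section{Representations of $0$ and rigidity of the weights}

The next lemma gives a representation of $0$ whose signs are prescribed after an initial block.

\begin{lemma}\label{signs}
Let $\Sys$ be complete and unfolded, let $(w_i)$ be a real sequence, and let $n\ge1$. There are $k\in\{n,n+1,\ldots\}\cup\{\infty\}$ and $z\in Z(\Sys)$ such that
$$z_i=0\ \ (i<n),\qquad z_n=-1,\qquad z_i=1\ \ (n<i\le k),\qquad z_iw_i\le0\ \ (i>k).$$
If $b_n<R_n$, then $k$ can be taken finite.
\end{lemma}

\begin{proof}
If $b_n=R_n$, take $k=\infty$. Suppose $b_n<R_n$. Let $P=\{i\mid w_i\le0\}$, and for $k\ge n$ put
$$g(k)=\sum_{n<i\le k}b_i+\sum_{i>k,\ i\in P}b_i .$$
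Since $g(k)\to R_n$, there is a least $k\ge n$ with $g(k)\ge b_n$.

We have $g(k)-b_n\le R_k$. For $k=n$ this follows from $g(n)\le R_n$. For $k>n$ it follows from
$$g(k)-b_n<g(k)-g(k-1)\le b_k\le R_k .$$
As $\Sys_k$ is complete, $g(k)-b_n=\sum_{i>k}a_ib_i$ with $a_i\in\{0,1\}$. For $i>k$, put $z_i=1-a_i$ if $i\in P$ and $z_i=-a_i$ otherwise. Then $z_iw_i\le0$ for $i>k$, and
$$\sum_iz_ib_i=-b_n+g(k)-\sum_{i>k}a_ib_i=0.\qedhere$$
\end{proof}

\begin{theorem}\label{rigidity}
Let $\Sys$ be complete, and let $(c_n)$ be a complex sequence with $\sum|c_n|<\infty$. If $\sum z_nc_n=0$ for every $z\in Z(\Sys)$, then there is $\tau\in\C$ with $c_n=\tau b_n$ for all $n$.
\end{theorem}

\begin{proof}
Taking real and imaginary parts, we may assume that $(c_n)$ is real. We may also assume that $\Sys$ is unfolded, by replacing $c_n$ with $m_n$ copies of $c_nb_n/|b_n|$.

Choose $\tau$ so that the numbers $w_n=c_n-\tau b_n$ have sum $0$. Then $\sum z_nw_n=0$ for all $z\in Z(\Sys)$. Put $W_k=w_1+\cdots+w_k$, so that $W_0=W_\infty=0$.

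Suppose that some $W_k$ is positive. Let $n\ge1$ be the first index at which the maximum of $(W_k)$ is attained. Then $w_n>0$. The word $z$ of Lemma~\ref{signs} satisfies
$$\sum_iz_iw_i\le-w_n+(W_k-W_n)<0,$$
a contradiction. So $W_k\le0$ for all $k$. The same argument applies to $-w$, whence $w=0$.
\end{proof}

We now turn to periodic systems.

\begin{definition}
Let $\Sys$ be periodic with period $r$ and ratio $\delta$. The \emph{tails} of $z\in Z(\Sys)$ are the numbers
$$t_k(z)=\delta^k\sum_{i>kr}z_ib_i=-\delta^k\sum_{i\le kr}z_ib_i\qquad(k\ge0).$$
We denote by $T(\Sys)$ the set of all tails of all elements of $Z(\Sys)$.
\end{definition}

The tails lie in $[-R_0,R_0]$ and satisfy
\begin{equation}\label{rec}
t_0=0,\qquad t_{k+1}=\delta\Bigl(t_k-\sum_{i=1}^rz_{kr+i}\,b_i\Bigr).
\end{equation}
Conversely, if $|z_n|\le m_n$ and the sequence defined by~\eqref{rec} is bounded, then $z\in Z(\Sys)$.

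\begin{theorem}\label{periodic}
Let $\Sys$ be complete and periodic with ratio $\delta$. The set $T(\Sys)$ is finite if and only if $\delta$ is a Pisot number and $b_n/b_1\in\Q(\delta)$ for all $n$.
\end{theorem}

\begin{proof}
$(\Leftarrow)$ By~\eqref{rec}, $T(\Sys)/b_1$ is a bounded subset of a spectrum to which Proposition~\ref{garsia} applies.

\medskip
$(\Rightarrow)$ Unfolding gives a periodic system with the same ratio, whose tails belong to $T(\Sys)$. So we assume that $\Sys$ is unfolded and, after scaling, that $b_1=1$.

\medskip
\emph{Step 1: $\delta$ is an algebraic integer.}
For $1\le n\le r$, Lemma~\ref{signs} gives $z^{(n)}\in Z(\Sys)$ whose first non-zero digit is $z^{(n)}_n=-1$. Two of its tails coincide, say $t_k=t_{k'}$ with $1\le k<k'$. Keep the first $kr$ digits and repeat the next $(k'-k)r$ digits forever. The sequence~\eqref{rec} remains bounded, so we may assume that $z^{(n)}$ is ultimately periodic.

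Let $F(x)$ be the $r\times r$ matrix with entries
$$F_{nj}(x)=\sum_{k\ge0}z^{(n)}_{kr+j}\,x^k .$$
The matrix $F(1/\delta)$ annihilates the vector $(b_1,\ldots,b_r)$, and $F(0)$ is triangular with diagonal entries $-1$. For a suitable $\ell\ge1$, the entries of $(1-x^\ell)F(x)$ are integer polynomials. Its determinant has constant term $\pm1$ and vanishes at $1/\delta$. Hence $\delta$ is an algebraic integer.

\medskip
\emph{Step 2: the weights lie in $K=\Q(\delta)$, and no other conjugate of $\delta$ has modulus greater than $1$.}
Let $\phi:\R\to K$ be a $K$-linear map with $\phi(1)=1$, and let $\sigma:K\to\C$ be an embedding. Put $\gamma=\sigma(\delta)$ and $c_n=\sigma(\phi(b_n))$. Then $c_1=1$ and $c_{n+r}=c_n/\gamma$. For $z\in Z(\Sys)$ and $j\ge0$,
\begin{equation}\label{conj}
\sum_{i\le jr}z_ic_i=-\gamma^{-j}\,\sigma\bigl(\phi(t_j(z))\bigr).
\end{equation}
Suppose $|\gamma|>1$. Then $(c_n)$ is absolutely summable. Since $T(\Sys)$ is finite, the right side of~\eqref{conj} tends to $0$. Theorem~\ref{rigidity} and $c_1=b_1$ give $c_n=b_n$ for all $n$. Taking for $\sigma$ the inclusion, we get $b_n\in K$. For any $\sigma$ with $|\gamma|>1$, we get $\gamma=1/c_{r+1}=1/b_{r+1}=\delta$.

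\medskip
\emph{Step 3: no conjugate has modulus $1$.}
Suppose $|\gamma|=1$. Now $c_i=\sigma(b_i)\ne0$, and $|c_i|$ is periodic. The numbers $R_k$ are non-zero elements of $K$. Put $C_k=-\sigma(R_k)$. Then $C_k-C_{k-1}=c_k$, and $|C_k|$ is periodic too. Choose $n\ge1$ with $|C_n|$ maximal, and put
$$\omega=\overline{C_n}/|C_n|,\qquad w_i=\re(\omega c_i).$$
For $k\ge n$ we have $\sum_{n<i\le k}w_i=\re(\omega C_k)-|C_n|\le0$. Since $C_{n-1}\ne C_n$ and $|C_{n-1}|\le|C_n|$, we have $w_n>0$. Also $b_n<R_n$, for otherwise $R_{n-1}=2R_n$ and $|C_{n-1}|=2|C_n|$.

Take $z$ and a finite $k$ from Lemma~\ref{signs}. For $N\ge k$, the sums $\sum_{i\le N}z_iw_i$ are non-increasing in $N$ and at most $-w_n$. By~\eqref{conj} they are bounded. Therefore
\begin{equation}\label{tozero}
z_iw_i\longrightarrow0 ,
\end{equation}
and, by~\eqref{conj} again, $t_j(z)\ne0$ whenever $jr\ge k$.

If $z$ vanishes at the positions $jr+1,\ldots,(j+h)r$, then $t_{j+h}=\delta^ht_j$. There are finitely many non-zero tails, so $h$ is bounded when $jr\ge k$. Thus the positions of the non-zero digits of $z$ form an infinite set with bounded gaps. Among any $r+1$ consecutive such positions, two are congruent modulo $r$. Hence there is $h\ge1$ such that $z_i\ne0$ and $z_{i+hr}\ne0$ for infinitely many $i$.

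Along a subsequence of these $i$, the numbers $\omega c_i$ converge to some $\zeta\ne0$. By~\eqref{tozero}, both $\zeta$ and $\zeta\gamma^{-h}$ are purely imaginary. So $\gamma^h$ is real, and $\gamma^{2h}=1$. This gives $\delta^{2h}=1$, a contradiction.
\end{proof}

\section{Application to automata}

\subsection{Equality, normalization and addition}

\emph{Equality} in $\Sys$ is the set $E(\Sys)$ of pairs of admissible words with the same value. \emph{Addition} is the set of admissible triples $(a,a',a'')$ with $\pi(a)+\pi(a')=\pi(a'')$. \emph{Normalization} maps an admissible word to the lexicographically greatest admissible word with the same value, which exists by compactness.

\begin{theorem}\label{main}
For a complete positional system $\Sys$, the following conditions are equivalent:
\begin{enumerate}
\item equality is recognizable,
\item normalization is recognizable,
\item $(m_n)$ is ultimately periodic and $Z(\Sys)$ is recognizable,
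\item addition is recognizable,
\item $\Sys$ is a Pisot system.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Leftrightarrow(2)$. Normalization is obtained from equality and the lexicographic order by Boolean operations and projections. Conversely, two words have the same value if and only if they have the same normalization.

\medskip
$(1)\Leftrightarrow(3)$. The residual of $E(\Sys)$ by $(0,0)^n$ is $E(\Sys_n)$, and it determines $(m_{n+i})_{i\ge1}$. So (1) implies that $(m_n)$ is ultimately periodic. Moreover $Z(\Sys)$ is the image of $E(\Sys)$ under the digitwise subtraction $(a,a')\mapsto a-a'$. Conversely, $E(\Sys)$ is the set of admissible pairs with $a-a'\in Z(\Sys)$.

\medskip
$(4)\Rightarrow(1)$. Take $a'=0^\omega$.

\medskip
$(5)\Rightarrow(4)$. Assume that $b_1=1$ and that $\Sys_N$ is periodic with period $r$ and Pisot ratio $\delta$. For an admissible triple, put $z=a+a'-a''$ digitwise and
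$$y_k=\delta^k\sum_{i\le N+kr}z_ib_i,\qquad\text{so that}\qquad y_{k+1}=\delta\Bigl(y_k+\sum_{i=1}^rz_{N+kr+i}\,b_{N+i}\Bigr).$$
The triple belongs to addition if and only if $|y_k|\le2R_N$ for all $k$. All $y_k$ lie in $S_A(\delta)$ for one finite set $A\subset\Q(\delta)$ that does not depend on the triple. By Proposition~\ref{garsia}, only finitely many of these numbers satisfy $|y_k|\le 2R_N$. A finite automaton can therefore store $y_k$ and the current block of digits, and check both this inequality and admissibility.

\medskip
$(1)\Rightarrow(5)$. We first find a period. Since $E(\Sys)$ has finitely many residuals, $E(\Sys_N)=E(\Sys_{N+r})$ for some $N\ge0$ and $r\ge1$. So $\Sys_N$ and $\Sys_{N+r}$ have the same digit bounds and the same representations of $0$. Apply Theorem~\ref{rigidity} to $\Sys_N$ with $c_i=b_{N+r+i}$. We get $b_{n+r}=\tau b_n$ for all $n>N$, with $\tau$ real. The weights are non-zero and summable, so $0<|\tau|<1$. Doubling $r$ if necessary, we see that $\Sys_N$ is periodic with some ratio $\delta>1$.

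The set $Z(\Sys_N)$ is a residual of $Z(\Sys)$, so it is recognizable. Let $z\in Z(\Sys_N)$ and let $u$ be its prefix of length $kr$. By periodicity,
$$u^{-1}Z(\Sys_N)=\Bigl\{z'\mid |z'_i|\le m_{N+i},\ \sum_iz'_ib_{N+i}=t_k(z)\Bigr\}.$$
This set is non-empty, so it determines $t_k(z)$. Hence $T(\Sys_N)$ is finite. By Theorem~\ref{periodic}, $\delta$ is a Pisot number and $b_n\in\Q(\delta)\,b_{N+1}$ for all $n>N$.

It remains to treat $n\le N$. Since $\Sys_n$ is complete, the differences of its values fill $[-R_n,R_n]$, and this interval contains $-b_n$. So the residual of $Z(\Sys)$ by $0^{n-1}1$ is non-empty, and it contains an ultimately periodic word. Summing geometric series, we write $b_n$ as a linear combination over $\Q(\delta)$ of finitely many $b_i$ with $i>n$. By downward induction, $b_n\in\Q(\delta)\,b_{N+1}$ for all $n\ge1$.
\end{proof}

\begin{remark}\label{root}
If $\beta>1$, if $\beta^r$ is a Pisot number, and if $\beta\in\Q(\beta^r)$, then $\beta$ is a Pisot number. Indeed, $\beta$ is an algebraic integer, and $|\sigma(\beta)|^r<1$ for every embedding $\sigma$ of $\Q(\beta)=\Q(\beta^r)$ other than the inclusion. So Theorem~\ref{FP} is the case $b_n=\beta^{-n}$, $m_n=M$ of Theorem~\ref{main}.
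\end{remark}

\begin{corollary}\label{cantor}
Let $(\beta_n)$ be a bounded sequence of real numbers greater than $1$ such that the weights $b_n=(\beta_1\cdots\beta_n)^{-1}$ are summable, and let $m_n=\lceil\beta_n\rceil-1$. Normalization is recognizable if and only if $(\beta_n)$ is ultimately periodic, the product $\delta$ over a period is a Pisot number, and $\beta_n\in\Q(\delta)$ for all $n\ge2$.
\end{corollary}

\begin{proof}
We have $m_ib_i\ge b_{i-1}-b_i$ for $i\ge2$, so $R_n\ge b_n$ and the system is complete. Now apply Theorem~\ref{main}. By Remark~\ref{root}, the choice of the period does not matter.
\end{proof}

Normalization is often defined only on the words with value in $[0,1]$ or $[0,1)$. For an alternate base the necessary condition is unchanged. Indeed, recognizability of the restricted function implies that of $E(\Sys_n)$ for large $n$, and $\Sys_n$ is a multiple of $\Sys$ when $n$ is a multiple of the period. So the condition of~\cite{CCMP} is necessary.

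\begin{example}
Take the digits $0$ and $1$. Normalization is recognizable in the alternate base with period $(\frac32,\frac43)$, where $\delta=2$. It is not recognizable for the period $(\sqrt3,\frac2{\sqrt3})$, although again $\delta=2$. It is not recognizable for any sequence on $\{\frac32,\frac43\}$ that is not ultimately periodic.
\end{example}

\subsection{Pushdown automata}

A set recognized by a B\"uchi pushdown automaton is a finite union of sets $UV^\omega$ with $U$ and $V$ context-free~\cite{CG}. In particular, its finite prefixes form a context-free language. The next proof uses a representation of $0$ with distinct tails, as in the rigid representations of~\cite{FP}.

\begin{proposition}\label{pushdown}
Let $\Sys$ be complete and periodic. If $\Sys$ is not a Pisot system, then no B\"uchi pushdown automaton recognizes $Z(\Sys)$.
\end{proposition}

\begin{proof}
Treat blocks of $r$ digits as letters. The recurrence~\eqref{rec} makes $T(\Sys)$ a directed graph with finite out-degree, in which every vertex can be reached from $0$. It is infinite by Theorem~\ref{periodic}. K\"onig's lemma gives an infinite path from $0$ with distinct vertices. Its label $z$ belongs to $Z(\Sys)$.

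Suppose that the prefixes of $Z(\Sys)$ form a context-free language. Apply the pumping lemma to a long prefix of $z$, and let $v$ be the first non-empty pumped factor. Then $z$ has a prefix $uv$ such that $uv^j$ is a prefix of an element of $Z(\Sys)$ for every $j$. Reading $v$ acts on tails by an expanding affine map, and the orbit of the tail reached after $u$ is bounded. So this tail is the fixed point of the map. The path therefore repeats a vertex, a contradiction.
\end{proof}

\section{Application to spectra}\label{spectrum}

\subsection{Alphabets of subset sums}

\begin{theorem}\label{dense}
Let $\delta>1$, and let $d_1,\ldots,d_r$ be non-zero real numbers, not necessarily distinct. Put
$$D=\Bigl\{\sum_{j=1}^r\varepsilon_jd_j\mid\varepsilon_j\in\{0,1\}\Bigr\},\qquad A=D-D.$$
Assume that $\{\sum_{k\ge1}e_k\delta^{-k}\mid e_k\in D\}$ is an interval. If $\delta$ is a Pisot number and all $d_j/d_1$ lie in $\Q(\delta)$, then $S_A(\delta)$ has no accumulation point. Otherwise $S_A(\delta)$ is dense in $\R$.
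\end{theorem}

\begin{proof}
The first assertion is Proposition~\ref{garsia}. Assume that its hypothesis fails.

Arrange the numbers $d_j\delta^{-k}$, $k\ge1$, by non-increasing modulus, breaking ties according to $j$. With all digit bounds equal to $1$, they form a complete system. Put $\rho=\min_j|d_j|$, and define $k_j\ge1$ by $\rho/\delta\le|d_j|\delta^{-k_j}<\rho$. The weights of modulus less than $\rho$ form a shift $\Sys$ of this system. It is complete and periodic with period $r$ and ratio $\delta$, and its first $r$ weights are the numbers $d_j\delta^{-k_j}$. By Theorem~\ref{periodic}, $T(\Sys)$ is infinite.

Let $\kappa=\max_jk_j$. For each tail $t_k$ there are $z_{j,h}\in\{-1,0,1\}$ with
$$\delta^\kappa t_k=-\sum_{j=1}^r\sum_{h=0}^{k-1}z_{j,h}\,d_j\,\delta^{\kappa+k-k_j-h}\in S_A(\delta).$$
The tails are bounded, so $S_A(\delta)$ has an accumulation point. By Theorem~\ref{feng}, $0$ is one.

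We conclude by the argument of Drobot~\cite{Drobot}. Fix $\eta>0$. Multiplying a very small positive element of $S_A(\delta)$ by a suitable power of $\delta$, we obtain an element of $[\eta/\delta,\eta)$ that involves only arbitrarily high powers of $\delta$. Hence there are
\begin{equation}\label{chain}
y_1,y_2,\ldots\in S_A(\delta)\cap[\eta/\delta,\eta)
\end{equation}
that involve pairwise disjoint sets of powers. The numbers $\pm(y_1+\cdots+y_j)$, $j\ge0$, lie in $S_A(\delta)$, and every real number is within $\eta$ of one of them.
\end{proof}

Theorem~\ref{AKF} is the case $d_1=\cdots=d_r=1$. Grouping the digits of an alternate base by periods gives an alphabet of subset sums, so the dichotomy holds for alternate bases on their canonical digits.

By~\cite[Section 5]{FP}, a system allows preprocessing of divisors for on-line division if and only if its spectrum has no accumulation point. For the systems $(\delta,A)$ of Theorem~\ref{dense}, this happens exactly in the Pisot case.

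\subsection{Gaps}

Let $L_m(q)$ be the upper limit of the gaps between consecutive elements of $S_{\{0,\ldots,m\}}(q)$. Theorem~\ref{AKF} and the sumset argument of~\cite[Lemmas 2.2 and 2.4]{AK} give $L_m(q)=0$ when $q$ is not a Pisot number, $q<k+1$ and $m\ge2k$. For odd $m$, the same sumset argument goes further when combined with Theorem~\ref{dense}.

\begin{corollary}\label{gaps}
Let $m=2k+1$ with $k\ge1$, and let $q>1$ satisfy $q^2\le kq+k+2$. Then $L_m(q)=0$ if and only if $q$ is not a Pisot number.
\end{corollary}

\begin{proof}
For a Pisot number the gaps are bounded below, by Proposition~\ref{garsia}. Suppose that $q$ is not a Pisot number. Put $\delta=q^2$ and
$$D=\{0,\ldots,k\}+q\{0,\ldots,k+1\},\qquad D'=\{0,\ldots,k+1\}+q\{0,\ldots,k\}.$$
Then $S_{\{0,\ldots,m\}}(q)=S_D(\delta)+S_{D'}(\delta)$. Each of $D$ and $D'$ corresponds to the weights $q^{-n}$ with digit bounds alternating between $k$ and $k+1$. By Lemma~\ref{kakeya}, both systems are complete, since $1\le(kq+k+1)/(q^2-1)$.

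Write any $t\ge0$ as $\delta^N$ times a value of the system of $D'$, and discard the negative powers of $\delta$. This shows that $S_{D'}(\delta)+[0,R]=[0,\infty)$ for some constant $R$.

The set $D$ consists of the subset sums of $k$ copies of $1$ and $k+1$ copies of $q$. By Remark~\ref{root}, the second case of Theorem~\ref{dense} applies to it. Given $\eta>0$, take the numbers $y_i$ of~\eqref{chain}. Write $y_i=u_i-v_i$, where $u_i,v_i\in S_D(\delta)$ involve the same powers as $y_i$. For $J>R\delta/\eta$, the points
$$x_j=u_1+\cdots+u_j+v_{j+1}+\cdots+v_J\qquad(0\le j\le J)$$
lie in $S_D(\delta)$, increase by steps less than $\eta$, and satisfy $x_J-x_0>R$. So every $t\ge x_0$ is within $\eta$ of $S_D(\delta)+S_{D'}(\delta)$.
\end{proof}

For $m=3$, this extends the range from $q<2$ to $q\le(1+\sqrt{13})/2\approx2.30$.

\section{Comments and open questions}\label{comments}

\subsection{General alphabets}

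In Theorem~\ref{dense} it is not enough that $D$ represents an interval. The structure of subset sums is needed.

\begin{example}
Consider the substitution $\psi(a)=abaaba$, $\psi(b)=(ab)^6a$. Its matrix has characteristic polynomial $X^2-10X+10$. The dominant root $\delta=5+\sqrt{15}$ is not a Pisot number, since $5-\sqrt{15}>1$.

Give the letters positive lengths that $\psi$ multiplies by $\delta$, and view words as tilings of intervals starting at $0$. Let $I$ be the interval tiled by $aba$. Let $D$ be the set of left endpoints of the occurrences of $aba$ in $\psi(aba)$. These occurrences cover $\psi(aba)$, so $\delta I=I+D$. Hence $\{\sum_{k\ge1}e_k\delta^{-k}\mid e_k\in D\}=I$.

By induction on $n$, every sum $\sum_{k<n}e_k\delta^k$ with $e_k\in D$ is the left endpoint of an occurrence of $aba$ in $\psi^n(aba)$. So each element of $S_{D-D}(\delta)$ is, up to sign, a sum of lengths of letters. This spectrum has no accumulation point.
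\end{example}

\subsection{Open questions}

\begin{itemize}
\item Komornik's conjecture, that $L_1(q)=0$ for every non-Pisot $q<(1+\sqrt5)/2$, is not proved here; see~\cite{AK,Feng}. The proof of Corollary~\ref{gaps} splits the digits into two complete systems. For $m=1$, a counting argument shows that this is impossible when $q>\sqrt2$.

\item Lemma~\ref{signs} uses the order of the real line, so our method says nothing about the questions of~\cite{FP} on non-real bases. Does Theorem~\ref{rigidity} hold for complex weights when the set of values has non-empty interior?

\item Does Theorem~\ref{dense} remain true when the set of values has non-empty interior but is not an interval?
\end{itemize}

\end{document}
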